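\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\point}{\vspace{3mm}\par\refstepcounter{subsection}{\bf \thesubsection.} }
\newcommand{\tpoint}[1]{\point{\em #1. ---} }
\newcommand{\epoint}[1]{\point{\em #1.} }
\newcommand{\bpoint}[1]{\point{\bf #1.} }
\newcommand{\epf}{\qed\vspace{6pt}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\Mbar}{\overline{\mathcal{M}}_{g,m}}
\newcommand{\Zbar}{\overline{Z}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\pagestyle{plain}
\title{Hodge integrals and Hurwitz numbers via the residue theorem}
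\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The formula of Ekedahl, Lando, Shapiro and Vainshtein equates a Hurwitz
number with an integral over the moduli space of stable curves. We prove it,
for every genus and every partition in the stable range, using the residue
theorem and Chern classes of vector bundles. The covers branched over the
roots of unity are cut out transversally by explicit equations in a bundle of
weighted projective spaces, and these equations have no other solutions.
Stable maps, obstruction theories and torus localization are not needed.
\end{abstract}
\maketitle
\tableofcontents

{\parskip=8pt

\section{Introduction}

The ELSV formula (Theorem \ref{main} below) computes the number of covers of
$\proj^1$ with arbitrary branching over one point, and simple branching
elsewhere, as a Hodge integral. Ekedahl, Lando, Shapiro and Vainshtein
announced it in \cite{elsv1}, and proved it in \cite{elsv2} by finding the top
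Segre class of a completed Hurwitz space. Graber and Vakil \cite{gv1} proved
it by virtual localization on the space of stable maps, building on work of
Fantechi and Pandharipande \cite{fp}. They also outlined a shorter argument
with relative stable maps, which has become the standard proof (see
\cite{liu}). Another proof goes through topological recursion \cite{dkoss}.

We give a proof that needs only standard facts about stable curves and Chern
classes. As in \cite{elsv2}, a meromorphic function is recorded by its
principal parts. Two observations then make the argument short.

First, the power sums $p_k$ of the $r$ finite branch points can be computed by
the residue theorem from data that stay away from the nodes of the curve
(Lemma \ref{residue}). The resulting expression is visibly regular in
families, even when components are contracted or poles disappear. This
replaces the construction of a branch morphism.

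Second, the equations $p_1=\dots=p_{r-1}=0$ say that the branch points are the
roots of $t^r-c$. They are therefore all zero or all distinct, and stability
of the curve settles each case in a few lines (Lemmas \ref{allzero} and
\ref{distinct}). So the nontrivial solutions are precisely the covers we want
to count, and their number is a product of Chern classes.

Section \ref{compare} compares this with the earlier proofs.

\epoint{Credit}
The closest earlier work is \cite{elsv1} and \cite{elsv2}. The coordinates and
weights of Section \ref{bundle}, the locus $Z$ of Section \ref{locus}, and the
plan of intersecting with divisors given by symmetric functions of the branch
points all come from there. The divisor of Section \ref{branch} is the branch
divisor of \cite{fp}, written out for the associated stable map. Lemmas
\ref{allzero} and \ref{distinct} have counterparts in \cite{fp} and
\cite{gv1}, and Lemma \ref{etale} is classical. The device in Lemma
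\ref{residue} is an additive form of Weil reciprocity. What is new, as far as
we know, is its use here, together with the choice of equations. No result of
these papers is assumed.

\section{Definitions and statement}

\point \label{notation}
The ground field is $\com$, and Chow groups have rational coefficients. Let
$\al=(\al_1,\dots,\al_m)$ be a partition of $d$, let $g\geq 0$, and put
$$
r=2g-2+m+d, \qquad N=\al_1\cdots\al_m .
$$
Choose $r$ distinct points of $\com=\proj^1\setminus\{\infty\}$. The Hurwitz
number $H^g_\al$ counts connected genus $g$ covers $f:C\to\proj^1$ of degree
$d$ that are simply branched over these points and have poles of orders
$\al_1,\dots,\al_m$. The poles are not numbered, and each cover has weight
$1/\#\Aut(f)$. By the Riemann existence theorem, the count is the same for
every choice of $r$ distinct points.

On $\Mbar$, let $\pi$ be the projection from the universal curve, with
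sections $x_1,\dots,x_m$ and relative dualizing sheaf $\omega$. Let $T_i$ be
the tangent line at $x_i$ and $\E=\pi_*\omega$ the Hodge bundle. Write
$\psi_i=-c_1(T_i)$ and $\la_j=c_j(\E)$.

\tpoint{Theorem (Ekedahl-Lando-Shapiro-Vainshtein)} \label{main}
{\em For all $g\geq0$ and $m\geq1$ with $2g-2+m>0$, and every partition $\al$
with $m$ parts,
$$
H^g_\al=\frac{r!}{\#\Aut(\al)}\prod_{i=1}^m\frac{\al_i^{\al_i}}{\al_i!}
\int_{\Mbar}\frac{1-\la_1+\dots+(-1)^g\la_g}{\prod_{i=1}^m(1-\al_i\psi_i)}.
$$}

The hypothesis implies $r\geq2$.

\epoint{Facts used: stable curves} \label{curves}
The Deligne-Mumford stack $\Mbar$ is smooth, proper and irreducible, of
dimension $3g-3+m$. By duality $R^1\pi_*\oh=\E^\vee$, compatibly with base
change. Stability means that
$$
L=\omega(x_1+\dots+x_m)
$$
has positive degree on each component of each fiber, so $L$ is relatively
ample. Call a point of the normalization of a fiber {\em special} if it lies
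over a node or a marked point. The pullback of $L$ to the normalization is the
sheaf of one-forms with at most simple poles at the special points.

\epoint{Facts used: top Chern classes} \label{chern}
Let $\sigma$ be a section of a rank $n$ vector bundle $V$ on a Deligne-Mumford
stack $X$, with zero scheme $X_\sigma$. There is a homomorphism
$\sigma^!:A_j(X)\to A_{j-n}(X_\sigma)$ with the following properties
(\cite{fulton} Sections 6.2 and 14.1, and \cite{vistoli} for stacks).
\begin{enumerate}
\item[(a)] The class $\sigma^!\gamma$ pushes forward to $c_n(V)\cap\gamma$ on
$X$.
\item[(b)] The map $\sigma^!$ commutes with restriction to open substacks.
\item[(c)] If $X$ is smooth and $X_\sigma$ is smooth of codimension $n$, then
$\sigma^![X]=[X_\sigma]$.
\end{enumerate}
Recall also that a stack and its reduction have the same Chow groups.

\section{Background: Meromorphic functions on stable curves}

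\epoint{The bundle of principal parts} \label{bundle}
Work on an affine \'etale chart of $\Mbar$ on which there is a formal
coordinate $z$ along $x_i$. Consider pairs consisting of a scalar $u_i$ and a
polynomial
$$
F_i(w)=w^{\al_i}+a_{i,1}w^{\al_i-1}+\dots+a_{i,\al_i-1}w .
$$
They form an affine space of dimension $\al_i$. A pair gives a tangent vector
$u_i\partial_z\in T_i$ and a principal part $F_i(u_i/z)$ at $x_i$. If $u_i=0$,
both vanish. If $u_i\neq0$, the principal part has order exactly $\al_i$, and
the vector and the principal part together determine the pair.

Let $\tilde z$ be another coordinate, and write
$1/z=c\,\theta(\tilde z)/\tilde z$ with $\theta(0)=1$. Set
\begin{equation} \label{glue}
\tilde u_i=c\,u_i,\qquad
\tilde F_i(w)=\bigl[F_i\bigl(w\,\theta(\tilde u_i/w)\bigr)\bigr]_+ ,
\end{equation}
where $[\ ]_+$ keeps the positive powers of $w$. This substitution is
polynomial in $u_i$ and the $a_{i,j}$, and it preserves the tangent vector and
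the principal part. Hence it satisfies the cocycle condition where
$u_i\neq0$, and so everywhere.

Gluing by (\ref{glue}), for all $i$ at once, gives a bundle $P\to\Mbar$ with
fiber $\com^d$. It is smooth, and
$$
\dim P=3g-3+m+d=g+r-1 .
$$
Where $u_i=0$ we have $\tilde F_i=F_i$, so on that locus the $a_{i,j}$ are
globally defined functions. The {\em zero section} of $P$ is the locus where
all the $u_i$ and $a_{i,j}$ vanish.

The substitution (\ref{glue}) is homogeneous if $u_i$ and $w$ have degree $1$
and $a_{i,j}$ has degree $j$. So $\com^*$ acts on $P$, with
\begin{equation} \label{weights}
\text{weight } N/\al_i \text{ on } u_i,\qquad
\text{weight } jN/\al_i \text{ on } a_{i,j}.
\end{equation}
An element $\tau\in\com^*$ sends $F_i(w)$ to
$\tau^NF_i(\tau^{-N/\al_i}w)$, and multiplies every principal part by
$\tau^N$.

\epoint{The locus of functions} \label{locus}
Let $D=\sum\al_ix_i$, and consider the exact sequence
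$$
0\to\oh\to\pi_*\oh(D)\to\pi_*(\oh(D)/\oh)\to R^1\pi_*\oh=\E^\vee .
$$
Applying the last arrow to the principal parts $F_i(u_i/z)$ gives a section
$s$ of $\E^\vee$ on $P$, homogeneous of weight $N$. Let $Z\subset P$ be its
zero scheme.

There is such a sequence over any base. So a map from an affine scheme $S$ to
$P$ factors through $Z$ exactly when the principal parts come from a section
$f$ of $\oh(D)$ on the curve over $S$. This $f$ is unique up to adding a
function on $S$.

\epoint{The branch divisor} \label{branch}
Take a point of $Z$, with curve $C$, and choose $f$. Then $f$ has a pole of
order $\al_i$ at each $x_i$ with $u_i\neq0$, and no other poles. Define an
effective divisor $B$ on $\com$ as the sum of the following terms. Here $\Ga$
runs over the components of the normalization of $C$.
\begin{enumerate}
\item[(i)] If $f$ is not constant on $\Ga$, regard $df$ as a rational section
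of $L|_\Ga$, and take $\ord_q(df)\,[f(q)]$ for each $q\in\Ga$ that is not a
pole of $f$. If $f$ has local degree $\nu$ at $q$, this order is $\nu$ for
special $q$, and $\nu-1$ otherwise.
\item[(ii)] If $f$ has the constant value $c$ on $\Ga$, take
$\deg(L|_\Ga)\,[c]$.
\item[(iii)] If $u_i=0$, take $[f(x_i)+F_i(\beta)]$ for each of the $\al_i$
roots $\beta$ of $wF_i'(w)$, counted with multiplicity. The root $\beta=0$
gives $[f(x_i)]$.
\end{enumerate}
(One may picture the lost pole in (iii) as lying on a line attached at $x_i$,
on which the function is $f(x_i)+F_i(w)$.)

As a section of $L$, the form $df$ has a pole of order $\al_i$ at $x_i$ when
$u_i\neq0$. Hence $\deg B=\deg L+\sum\al_i=r$. If $C$ is smooth and no $u_i$
vanishes, $B$ is the usual branch divisor of $f$ away from $\infty$. Adding a
constant to $f$ translates $B$ by that constant. Acting by $\tau$, and
replacing $f$ by $\tau^Nf$, multiplies the points of $B$ by $\tau^N$.

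Write $B=[b_1]+\dots+[b_r]$ and $p_k=b_1^k+\dots+b_r^k$.

\tpoint{Lemma} \label{residue}
{\em Let $S=\Spec A$ be a reduced scheme of finite type with a map to $Z$, and
choose $f$ over $S$. Then each $p_k$ is a regular function on $S$.}

{\em Proof.}
We may shrink $S$ around a given closed point. As $L$ is relatively ample,
some power $L^{\otimes n}$ with $n>0$ has a section $\eta$ that vanishes at no
node or marked point of the given fiber. After shrinking, this holds in every
fiber. Each component of a fiber contains a node or a marked point, so the
zero scheme $W$ of $\eta$ is finite and flat over $S$. Since $f$ is regular
along $W$, we have a trace $\Tr_{W/S}(f^k)\in A$.

Along $x_i$, write
$$
f=F_i(u_i/z)+\phi_i(z),\qquad \eta=e_i(z)\,(dz/z)^n ,
$$
with $\phi_i\in A[[z]]$ and $e_i\in A[[z]]^\times$. In the ring $A((1/w))$,
put
$$
G_i(w)=F_i(w)+\phi_i(u_i/w),\qquad
Q_i(w)=\frac{(wG_i'(w))^n}{e_i(u_i/w)} .
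$$
The leading coefficient of $Q_i$ is the unit $\al_i^n/e_i(0)$, so $Q_i$ is
invertible. Let $R_i\in A$ be the coefficient of $w^{-1}$ in
$G_i^k\,Q_i'/Q_i$. It suffices to show that at every closed point of $S$,
\begin{equation} \label{key}
n\,p_k=\Tr_{W/S}(f^k)+R_1+\dots+R_m .
\end{equation}
At such a point the trace is $\sum_q\ord_q(\eta)f(q)^k$, summed over the
fiber. We match the right side of (\ref{key}) with the three kinds of terms in
$B$.

(i) Suppose $f$ is not constant on $\Ga$, and let $Q$ be the rational function
$(df)^n/\eta$ on $\Ga$. At a pole $x_i\in\Ga$ we have $u_i\neq0$, and the
expansions of $f$ and $Q$ in $w=u_i/z$ are $G_i$ and $(-1)^nQ_i$. Thus
$\Res_{x_i}f^k\,dQ/Q=-R_i$. The residue theorem for $f^k\,dQ/Q$ reads
$$
n\sum_q\ord_q(df)f(q)^k
=\sum_q\ord_q(\eta)f(q)^k+\sum_{x_i\in\Ga,\ u_i\neq0}R_i ,
$$
where $q$ runs over the points of $\Ga$ other than the poles of $f$.

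(ii) If $f=c$ on $\Ga$, then $\Ga$ contributes $n\deg(L|_\Ga)\,c^k$ to the
trace, and contains no $x_i$ with $u_i\neq0$.

(iii) If $u_i=0$, then $G_i$ is the polynomial $f(x_i)+F_i$, and
$Q_i'/Q_i=n\sum_\beta(w-\beta)^{-1}$, summed over the roots of $wF_i'(w)$. So
$R_i=n\sum_\beta G_i(\beta)^k$.

Adding these contributions gives (\ref{key}).
\epf

\point \label{normalize}
From now on, normalize $f$ by subtracting $p_1/r$, so that $p_1=0$. Then $f$
and $B$ depend only on the point of $Z$. By Lemma \ref{residue}, each $p_k$ is
a regular function on $Z_\red$. It is homogeneous of weight $kN$.

\section{Covers branched over the roots of unity}

\bpoint{Weighted projective preliminaries}
Let $X$ be the stack quotient by $\com^*$ of the complement of the zero
section in $P$, and let $\rho:X\to\Mbar$ be the projection. \'Etale locally on
$\Mbar$, it is a product with the weighted projective stack whose weights are
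(\ref{weights}). So $X$ is a smooth proper Deligne-Mumford stack of dimension
$g+r-2$. Let $\oh(j)$ be the line bundle on $X$ whose local sections are the
functions of weight $j$, and put $h=c_1(\oh(N))$.

\tpoint{Lemma} \label{segre}
$$
\rho_*(1+h+h^2+\cdots)
=\prod_{i=1}^m\frac{\al_i^{\al_i}}{\al_i!}\cdot\frac1{1-\al_i\psi_i}.
$$

{\em Proof.}
Let $\kappa_j=\rho_*(h^{d-1+j})$. This class has codimension $j$, and is zero
for $j<0$. In a fiber of $\rho$, any $d-1$ of the coordinates vanish
transversally at one point, whose stabilizer has order equal to the remaining
weight. So $\kappa_0$ is $N^{d-1}$ divided by the product of all the weights:
$$
\kappa_0=\frac{N^{d-1}}{\prod_i(N/\al_i)^{\al_i}(\al_i-1)!}
=\prod_i\frac{\al_i^{\al_i}}{\al_i!}.
$$

Each $u_i$ defines a section of $T_i\otimes\oh(N/\al_i)$, a line bundle of
class $h/\al_i-\psi_i$. On the common zero locus of these sections, the $d-m$
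functions $a_{i,j}$ are sections of the bundles $\oh(jN/\al_i)$, and they have
no common zero. Therefore
$$
h^{d-m}\prod_i(h-\al_i\psi_i)=0 .
$$
Multiply by $h^{j-1}$, for $j\geq1$, and push forward. The result says that
the codimension $j$ part of
$(\kappa_0+\kappa_1+\cdots)\prod(1-\al_i\psi_i)$ vanishes. So this product
equals $\kappa_0$.
\epf

\tpoint{Lemma} \label{allzero}
{\em A point of $Z$ with $B=r[0]$ lies on the zero section.}

{\em Proof.}
Suppose $f$ is not constant on some $\Ga$, and regard $df/f$ as a rational
section of $L|_\Ga$. It does not vanish where $f\neq0,\infty$, because $B$ is
supported at $0$. It does not vanish at a zero or pole of $f$ either, because
as a one-form it has a pole there. Hence $\deg L|_\Ga\leq0$, contrary to
stability.

So $f$ is constant and every $u_i$ is zero. The terms (iii) now show that
$f=0$, and that every root of $F_i'$ is a root of $F_i$. If $F_i$ has $l$
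distinct roots, they account for exactly $\al_i-l$ of the $\al_i-1$ roots of
$F_i'$. Thus $l=1$, and $F_i=w^{\al_i}$.
\epf

\tpoint{Lemma} \label{distinct}
{\em At a point of $Z$ where $B$ consists of $r$ distinct points, no $u_i$
vanishes and $C$ is smooth. Thus $f$ is a cover of the kind counted by
$H^g_\al$, simply branched over $B$.}

{\em Proof.}
If $q$ is special and $f(q)$ is finite, then $[f(q)]$ occurs in $B$, either
through the term (i) of $q$ or through the term (ii) of its component. If
$u_i=0$, then $[f(x_i)]$ occurs in this way and again in (iii). So no $u_i$
vanishes, and in particular $f$ is not constant.

The value of $f$ at a node joining two different components would occur once
for each of them. So $C$ is irreducible. The value at any remaining node would
occur in (i) once for each branch. So $C$ is smooth.
\epf

\tpoint{Lemma} \label{etale}
{\em At a point as in Lemma \ref{distinct}, $Z$ is smooth of dimension $r-1$,
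and $p_2,\dots,p_r$ are local coordinates.}

{\em Proof.}
Work in a small analytic chart of $Z$, with its possibly nonreduced structure,
and choose $f$ there. The $r$ critical points away from the poles are
nondegenerate, so they extend to sections. The values of $f$ on these sections
are functions $b_1,\dots,b_r$, and we may arrange that $\sum b_j=0$.

We claim that a tangent vector killed by all the $db_j$ is zero. Such a vector
gives a deformation of $(C,x_1,\dots,x_m,f)$ over
$\com[\epsilon]/(\epsilon^2)$ with constant critical values. Near any point of
$C$, the deformed curve has a coordinate $\zeta$ in which $f$ is one of
$$
c+\zeta,\qquad c+\zeta^2,\qquad \zeta^{-\al_i}.
$$
Here $c\in\com$, and in the last case $\zeta=0$ is the section $x_i$. These
coordinates trivialize the deformation locally. Two such trivializations
differ by a vector field that kills $f$, and this must be zero. So they glue,
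and the deformation is trivial. The principal parts are then constant. As
$u_i\neq0$, so are $u_i$ and $F_i$. This proves the claim.

The tangent space of $Z$ thus has dimension at most $r-1$. But $Z$ is defined
by $g$ equations in $P$, so its local dimension is at least $r-1$. Hence $Z$
is smooth, and $(b_1,\dots,b_r)$ is a local isomorphism onto the hyperplane
$\sum b_j=0$. Since the $b_j$ are distinct, the Vandermonde determinant shows
that $p_2,\dots,p_r$ are local coordinates on this hyperplane.
\epf

\tpoint{Proposition} \label{count}
$$
(r-1)!\int_Xc_g\bigl(\E^\vee\otimes\oh(N)\bigr)\,h^{r-2}
=\frac{\#\Aut(\al)}{r}\,H^g_\al .
$$

{\em Proof.}
Regard $s$ as a section of $\E^\vee\otimes\oh(N)$ on $X$, and let $\Zbar$ be
its zero scheme. By Section \ref{normalize}, $p=(p_2,\dots,p_{r-1})$ is a
section on $\Zbar_\red$ of the bundle $\bigoplus_{k=2}^{r-1}\oh(kN)$, whose top
Chern class is $(r-1)!\,h^{r-2}$. Let $Y$ be the zero scheme of $p$. By
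\ref{chern}(a), the left side of the proposition is the degree of
$p^!s^![X]\in A_0(Y)$.

At a point of $Z$ above $Y$ we have $p_1=\dots=p_{r-1}=0$. By Newton's
identities, $B$ is the divisor of roots of $t^r-p_r/r$. Lemma \ref{allzero}
gives $p_r\neq0$, so these roots are distinct. By Lemma \ref{etale}, $\Zbar$
is smooth of codimension $g$ in a neighborhood of $Y$, and $Y$ is reduced of
dimension $0$. Applying \ref{chern}(b) and (c) on this neighborhood gives
$p^!s^![X]=[Y]$.

It remains to find $\deg[Y]$. Let $Y'\subset Z_\red$ be defined by
$p_2=\dots=p_{r-1}=0$ and $p_r=r$. Since $p_r$ has weight $rN$, the stack $Y$
is the quotient of $Y'$ by the group of $(rN)$th roots of unity. So
$\deg[Y]=\deg[Y']/(rN)$.

By Lemma \ref{distinct}, a point of $Y'$ consists of the following data:
\begin{itemize}
\item a cover counted by $H^g_\al$, simply branched over the $r$th roots of
unity;
\item a numbering of its poles such that $x_i$ has order $\al_i$, for which
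there are $\#\Aut(\al)$ choices;
\item an $\al_i$th root $u_i$ of the leading coefficient at each pole, for
which there are $N$ choices in all.
\end{itemize}
Conversely, any such data give a point of $Y'$: the pointed curve is stable
because $2g-2+m>0$, and $p_1=0$ because $r\geq2$. The isomorphisms in $Y'$ are
exactly the isomorphisms of these data, since the principal parts determine
the normalized $f$. Counting with automorphisms, we get
$\deg[Y']=N\,\#\Aut(\al)\,H^g_\al$.
\epf

\bpoint{Proof of Theorem \ref{main}}
Substitute $c_g(\E^\vee\otimes\oh(N))=\sum_j(-1)^j\la_jh^{g-j}$ in Proposition
\ref{count}. The projection formula gives
$$
H^g_\al=\frac{r!}{\#\Aut(\al)}
\int_{\Mbar}\sum_{j=0}^g(-1)^j\la_j\;\rho_*(h^{g+r-2-j}).
$$
As $\dim X=g+r-2$, the integral is unchanged if $h^{g+r-2-j}$ is replaced by
$1+h+h^2+\cdots$. Now apply Lemma \ref{segre}.
\epf

\section{A comparison with the earlier proofs} \label{compare}

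The proof by relative stable maps (\cite{gv1} Section 5, \cite{liu}) is short
once the following are granted.
\begin{enumerate}
\item A proper moduli space of relative stable maps, with a perfect
obstruction theory (\cite{li1}, \cite{li2}). Here this is replaced by $g$
equations in the smooth stack $X$.
\item The branch morphism, constructed in \cite{fp} from determinants of
perfect complexes. Here this is replaced by identity (\ref{key}).
\item The virtual localization theorem (\cite{gp}, \cite{gv2}), followed by
the calculation of a virtual normal bundle. Here this is replaced by Lemma
\ref{segre}.
\end{enumerate}
The main argument of \cite{gv1} uses ordinary stable maps in (1). In exchange
it needs a multiplicity calculation, and an analysis of which components meet
which fixed loci. The proof in \cite{dkoss} uses the semi-infinite wedge
space, topological recursion and Givental's formalism.

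The proof in \cite{elsv2} divides $P$ by a finite group, takes the closure of
the Hurwitz space in the resulting cone, and extends the Lyashko-Looijenga map
to it. Its authors identify the main difficulty as the other components of $Z$
(\cite{elsv2} Section 1.3). In the proof above no closure is taken and the
components of $Z$ are never separated, because the equations defining $Y$ have
no solutions on the unwanted ones.

The case $g=1$, $\al=(2)$, $r=3$ illustrates this. In a flat coordinate the
principal part is $u^2/z^2+au/z$, so $Z$ is given by $au=0$. On the unwanted
component $u=0$ we have $B=2[a^2/12]+[-a^2/6]$, and $p_2=a^4/24$ vanishes only
on the zero section. On the component $a=0$ we have $f=u^2\wp$ and
$p_2=u^4g_2/2$, in Weierstrass's notation. So $Y$ is the single elliptic curve
with $g_2=0$, which has six automorphisms, and $H^1_{(2)}=3\deg[Y]=1/2$.

}

\end{document}
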